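\documentclass[10pt]{amsart}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Cp}{\mathbb{C}_p}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\la}{\mathrm{la}}
\newcommand{\pp}{\operatorname{pp}}

\begin{document}
\title[Representations without locally analytic vectors]{Admissible Banach representations without locally analytic vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
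We show that the Schneider--Teitelbaum theorem on the density of locally analytic vectors fails over $\Cp$, and over every complete extension of $\Qp$ which is not discretely valued. We construct non-zero admissible Banach representations with no non-zero locally analytic vector for $\mathrm{GL}_n(\Qp)$, $n\geq 2$, and for all compact $p$-adic Lie groups of dimension at least two, with the possible exception of one local isomorphism class. In dimension one, the density theorem remains true.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the existence of locally analytic vectors in admissible Banach representations of $p$-adic Lie groups, when the coefficient field is allowed to be as large as $\Cp$.

Let $G$ be a compact $p$-adic Lie group. If $K$ is a finite extension of $\Qp$, the theory of Schneider--Teitelbaum provides the following three basic facts.
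\begin{enumerate}[(i)]
\item Duality: Admissible $K$-Banach representations of $G$ are dual to finitely generated modules over the algebra $K[[G]]$ of measures \cite{STBanach}.
\item Finiteness: The algebra $K[[G]]$ is Noetherian, so every non-zero admissible representation has a topologically irreducible closed subrepresentation.
\item Density: The distribution algebra $D(G,K)$ is faithfully flat over $K[[G]]$, and the space $V^{\la}$ of locally analytic vectors is dense in every admissible representation $V$ \cite[Theorems 5.2 and 7.1]{ST}.
\end{enumerate}
It is the third fact which makes the Lie algebra available in the study of Banach representations. It is known to fail for non-admissible representations, see e.g. \cite{BC}.

Larger coefficient fields occur naturally, for instance in $p$-adic Fourier theory \cite{STFourier} and in the Hodge theory of completed cohomology \cite{Pan}. Mihara \cite{Mihara} has recently extended Schneider--Teitelbaum duality to fields like $\Cp$. The proof of (iii), however, depends on the discreteness of the valuation, and the extension of the locally analytic theory to more general coefficients in \cite{Porat} also excludes $\Cp$. Density is of course inherited by representations obtained by base change from a finite extension of $\Qp$, but this says nothing about their closed subrepresentations. As far as we know, it has remained undecided whether (iii) holds over $\Cp$, even for $G=\Zp^2$.

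Throughout, $K$ is a complete nonarchimedean extension of $\Qp$ whose valuation is \emph{not discrete}. It may or may not be spherically complete or algebraically closed. We write $\mathfrak{sl}_1(D)$ for the Lie algebra of trace zero elements in the quaternion division algebra over $\Qp$. We prove the following:

\begin{thm}\label{IntroThm}
Let $G$ be a $p$-adic Lie group with Lie algebra $\fg$ over $\Qp$.
\begin{enumerate}[(i)]
\item Dimension one: If $\dim\fg\leq 1$, then $V^{\la}$ is dense in every admissible $K$-Banach representation $V$ of $G$.
\item Compact groups: If $G$ is compact, $\dim \fg\geq 2$ and $\fg\not\cong\mathfrak{sl}_1(D)$, then $C(G,K)$ has a closed subrepresentation $V\neq 0$ with $V^{\la}=0$.
\item Reductive groups: Let $F/\Qp$ be finite and let $G$ be the group of $F$-points of a connected reductive $F$-group of absolute rank $d$. If $d\,[F:\Qp]\geq 2$, then $G$ has an admissible unitary $K$-Banach representation $V\neq 0$ with $V^{\la}=0$.
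\end{enumerate}
\end{thm}

The word `admissible' calls for a comment, as $K[[G]]$ is no longer Noetherian. We use it to mean that $V$ is a closed subrepresentation of $C(G_0,K)^n$ for some compact open subgroup $G_0$ and some $n$. One might hope to save the density theorem by asking that the dual module be finitely presented, or by replacing analyticity with a weaker kind of regularity. Our second result rules out both options, and shows that the existence of irreducible subrepresentations is lost as well.

\begin{thm}\label{IntroThm2}
Let $\cC=C(\Zp^2,K)$, and let $(\delta_m)$ be any sequence of positive real numbers tending to $0$. There is a closed translation-invariant subspace $V\neq0$ of $\cC$ with the following properties.
\begin{enumerate}[(i)]
\item Finite presentation: There are two measures $\Phi_1,\Phi_2$ on $\Zp^2$ whose Koszul complex gives an exact sequence
\begin{equation*}
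0\to V\to \cC\to \cC^2\to \cC\to 0.
\end{equation*}
In particular, $V'$ has a finite free resolution over $K[[\Zp^2]]$.
\item No regularity: If $f\in V$ satisfies $\sup_{s,t}|f(s+p^m,t)-f(s,t)|=O(\delta_m)$, then $f=0$.
\item No irreducible constituents: $V$ has no topologically irreducible subquotient.
\end{enumerate}
\end{thm}

For abelian groups, the density question is a $p$-adic form of Schwartz's problem on mean-periodic functions. Schwartz \cite{Schwartz} showed that closed translation-invariant subspaces of $C(\mathbb{R})$ are topologically spanned by exponential polynomials, and Gurevich \cite{Gurevich} found counterexamples in two variables. The one-variable theory over general $p$-adic fields goes back to van der Put \cite{vdP}. We regard Theorem \ref{IntroThm}.(i) as a vector-valued version of that theory, and the main contribution of this paper lies in the counterexamples.

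Our construction imitates the backward shift invariant subspace attached to a singular inner function in Beurling's theory \cite{Beurling}. The $p$-adic open unit disc carries no such function, as an analytic function without zeros has constant absolute value. This changes once we remove a sequence of small discs tending to the boundary, and it is in the choice of their centres that we need a non-discrete valuation. The estimates involved are of the kind familiar from the theory of $T$-filters \cite{Escassut}. The first group generator acts through the coordinate of the disc. The second one acts through a function with poles in the holes, and this makes the representation admissible.

We do not know whether the exception in Theorem \ref{IntroThm}.(ii) is needed. We also leave open whether a \emph{topologically irreducible} admissible representation can have $V^{\la}=0$.

Section 2 contains the basic definitions, the proof of Theorem \ref{IntroThm}.(i), and a reduction to certain two-dimensional groups $\Gamma_q$. In section 3, we construct a Banach space $E$ and a singular function $g$ acting on it, and we study the kernel of $g$ (Proposition \ref{kernel}). In section 4, we make $E$ into an admissible representation of $\Gamma_q$ (Proposition \ref{adm}) and deduce Theorem \ref{IntroThm}.(ii). Section 5 treats two classes of examples: the group $\Zp^2$, where we prove Theorem \ref{IntroThm2}, and reductive groups, where we prove Theorem \ref{IntroThm}.(iii).

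\section{Admissible representations and groups of small dimension}

Let $\cO$ be the valuation ring of $K$, and normalize $|p|=1/p$. A Banach representation is a $K$-Banach space with a jointly continuous linear action. It is unitary if its topology is defined by an invariant norm. Groups act on spaces of functions by left translation.

\begin{defn}
A Banach representation $V$ of a $p$-adic Lie group $G$ is \textbf{admissible} if there is a $G_0$-equivariant closed embedding $V\to C(G_0,K)^n$ for some compact open subgroup $G_0$ and some $n$. A vector is \textbf{locally analytic} if its orbit map is locally $\Qp$-analytic.
\end{defn}

If such an embedding exists for $G_0$, then it exists for all open subgroups of $G_0$. We will use three standard facts.

\begin{enumerate}[(A)]
\item Mahler expansions: Let $\Lambda_d$ be the ring of power series in $X_1,\dots,X_d$ with bounded coefficients in $K$, equipped with its multiplicative Gauss norm. It acts on every Banach representation of $\Zp^d$, preserving closed subrepresentations, with $1+X_i$ acting as the $i$th standard generator. The pairing $(\Phi,f)\mapsto(\Phi f)(0)$ identifies $\Lambda_d$ isometrically with the dual $K[[\Zp^d]]$ of $C(\Zp^d,K)$.
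\item Amice's theorem (\cite{Amice}, \cite[III.1.3]{Lazard}): A vector $v$ in a Banach representation of $\Zp$ is locally analytic if and only if $\|X_1^kv\|=O(r^k)$ for some $r<1$.
\item Hahn--Banach theorem (\cite[section 4.2]{PGS}): In a Banach space of countable type, a bounded functional on a subspace extends to the whole space, with norm increased by a factor of at most $2$. In particular, every closed subspace is an intersection of kernels of functionals. This applies to $C(\Zp^d,K)^n$.
\end{enumerate}

We begin with the positive result.

\begin{prop}\label{dimone}
Dimension one: If $V$ is a closed subrepresentation of $C(\Zp,K)^n$, then $V^{\la}$ is dense in $V$.
\end{prop}
\begin{proof}
Write $C=C(\Zp,K)$, $\Lambda=\Lambda_1$ and $X=X_1$, and let $V_0$ be the closure of $V^{\la}$. We regard elements of $C^n$ as columns. Let $I\subseteq\Lambda^n$ be the module of rows $\lambda$ with $\lambda V=0$. By (A), (C) and translation invariance, $V=\{v\in C^n: Iv=0\}$.

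Choose an idempotent matrix $\varepsilon$ over the fraction field of $\Lambda$ whose kernel on rows is the span of $I$. Choose $0\neq\Phi\in\Lambda$ such that $S=\Phi\varepsilon$ has entries in $\Lambda$ and the rows of $\Phi(1-\varepsilon)$ lie in $I$. Then $SC^n\subseteq V$, and $\Phi v=Sv$ for $v\in V$. Polynomial functions are dense in $C$ and stable under $\Lambda$, so in fact $SC^n\subseteq V_0$.

Let $r\in|K^\times|$ with $r<1$, and let $|\cdot|_r$ be the Gauss norm of radius $r$. Weierstrass preparation gives $\Phi=PU$, where $P$ is a polynomial with all its roots in the closed disc of radius $r$, while $U$ converges on the open unit disc, has no zero in that closed disc, and satisfies $U(0)=1$. Thus $|U|_r=|U^{-1}|_r=1$. By multiplicativity of Gauss norms, $U\in\Lambda$ and $\|U\|\leq\|\Phi\|/|\Phi|_r$. This bound tends to $1$ as $r\to1$.

Up to a scalar, $P$ is the sum of a power of $X$ and an element of norm $<1$. As $X$ has a right inverse of norm $1$ on $C$, the operator $P$ is surjective on $C$. Given $v\in V$, write $v=Pv'$ with $v'\in C^n$. Then $Uv-Sv'$ is an element of $V$ killed by $P$, so it is locally analytic by (B). Hence $Uv\in V_0$.

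Now fix $k$, and let $W$ be the truncation of $U^{-1}$ to degrees $<k$. Then $\|W\|\leq r^{-k}$, so for $r$ close to $1$ we have $1-WU=\Psi X^k$ with $\|\Psi\|\leq 2$. Since $WUv\in V_0$, the distance from $v$ to $V_0$ is at most $2\|X^kv\|$, which tends to $0$.
\end{proof}

A group of dimension at most one has arbitrarily small open subgroups which are trivial or isomorphic to $\Zp$, so this proves Theorem \ref{IntroThm}.(i).

For $q\in 1+p^2\Zp$, let $\Gamma_q=\Zp\rtimes\Zp$ be the group with topological generators $\alpha,\theta$ of the two factors and relation
\begin{equation*}
\theta^{-1}\alpha\theta=\alpha^q.
\end{equation*}
Thus $\Gamma_1=\Zp^2$. The next two lemmas reduce the rest of Theorem \ref{IntroThm} to these groups.

\begin{lem}\label{subgroup}
If $\dim\fg\geq2$ and $\fg\not\cong\mathfrak{sl}_1(D)$, then $G$ has a closed subgroup isomorphic to some $\Gamma_q$.
\end{lem}
\begin{proof}
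We first find a two-dimensional subalgebra. If $\fg$ is not semisimple, it has a non-zero abelian ideal. We take a plane inside this ideal or, if the ideal is a line, any plane containing it. If $\fg$ is semisimple, we take a plane in a Cartan subalgebra, unless $\fg$ is a form of $\mathfrak{sl}_2$. In that case $\fg\cong\mathfrak{sl}_2(\Qp)$ by assumption, and we take a Borel subalgebra.

Every two-dimensional Lie algebra is isomorphic to that of $\Gamma_q$ for $q=1$ or $q=1+p^2$, so an open subgroup of one of these groups embeds into $G$. It contains the closed subgroup generated by $\alpha^{p^m}$ and $\theta^{p^m}$ for large $m$, which is isomorphic to $\Gamma_{q^{p^m}}$.
\end{proof}

\begin{lem}\label{induction}
Let $N$ and $\Gamma$ be closed subgroups of $G$, with $\Gamma$ compact, forming a semidirect product $H=N\rtimes\Gamma$ such that $G/H$ is compact. Suppose that $C(\Gamma,K)$ has a closed subrepresentation $V\neq0$ with $V^{\la}=0$. Then $C(G/N,K)$ has a closed subrepresentation $\Pi\neq0$ with $\Pi^{\la}=0$, and $\Pi$ is admissible and unitary.
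\end{lem}
\begin{proof}
For $h\in G$, define $r_h: C(G/N,K)\to C(\Gamma,K)$ by $r_h(f)(\gamma)=f(h\gamma)$, and set $\Pi=\bigcap_h r_h^{-1}(V)$. This is a closed $G$-stable subspace. The compact space $G/N$ is a finite union of open orbits under any compact open subgroup, so $\Pi$ is admissible, and the supremum norm is invariant.

The principal $\Gamma$-bundle $G/N\to G/H$ has local sections. Its base is compact and totally disconnected, so it has a continuous section $s$. For $\varphi\in V$, define $f$ by $f(s(z)\gamma)=\varphi(\gamma)$. Every $r_h(f)$ is a left translate of $\varphi$, so $\Pi\neq0$.

Finally, $r_h(h\gamma h^{-1}\cdot f)=\gamma\cdot r_h(f)$. Hence $r_h(\Pi^{\la})\subseteq V^{\la}=0$ for all $h$, and $\Pi^{\la}=0$.
\end{proof}

\section{A singular function}

As the valuation of $K$ is not discrete, we can choose $a_1,a_2,\ldots\in K$ such that the numbers $t_n=\log|a_n|$ satisfy
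\begin{equation}\label{tn}
0<t_1\leq (2p)^{-1},\qquad 0<t_n\leq(2p)^{-n}t_{n-1}\quad(n\geq2).
\end{equation}
In particular $p^nt_n\leq2^{-n}$ and $|pa_n^2|\leq1$. We also set $a_0=0$. Then $|a_m-a_n|>1$ for all $m\neq n$.

Let $w$ be an indeterminate, and put
\begin{equation*}
x=\frac1w,\qquad y_n=\frac{1}{w-a_n}=\frac{x}{1-a_nx}\quad(n\geq0),
\end{equation*}
so that $y_0=x$. The holes mentioned in the introduction are the disjoint discs $|w-a_n|\leq1$ for $n\geq1$, which lie in the open disc $|x|<1$. For $m\neq n$ we have $y_my_n=(y_m-y_n)/(a_m-a_n)$, and therefore by induction
\begin{equation}\label{products}
y_m^iy_n^j\in\sum_{1\leq i'\leq i}\cO y_m^{i'}+\sum_{1\leq j'\leq j}\cO y_n^{j'}\qquad(m\neq n,\ i,j\geq1).
\end{equation}

Let $|\cdot|_n$ be the Gauss norm on $K(w)$ with respect to the variable $w-a_n$. We use the same notation for the norm on the Tate algebra $T_n=K\langle w-a_n\rangle$ and on its fraction field.

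Let $A$ be the ring of rational functions which are regular at $w=\infty$ and have poles only among the $a_n$, $n\geq0$. Each $f\in A$ has a partial fraction expansion $f=c+\sum_{n\geq0,\,j\geq1}c_{n,j}y_n^j$. The powers of $y_n$ are orthonormal for $|\cdot|_n$, and $|y_m|_n<1$ for $m\neq n$. It follows that
\begin{equation}\label{normA}
\|f\|:=\sup_{n\geq0}|f|_n=\max\{|c|,|c_{n,j}|\}.
\end{equation}

We embed $A$ into $K[[x]]$, which always carries the topology of \emph{coefficientwise convergence}. Let $\fa\subseteq xK[[x]]$ be the closed $\cO$-span of the $y_n^j$ for $n\geq0$, $j\geq1$, and put
\begin{equation*}
R=\cO+\fa,\qquad \cH=R[1/p].
\end{equation*}
By \eqref{products}, $R$ is a closed subring containing $\cO[[x]]$, and $\fa$ is an ideal in $R$. The ring $R$ is bounded in $K[[x]]$, as the $i$th coefficient of any of its elements has absolute value at most $|a_1|^i$.

\begin{defn}
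Let $E$ be the completion of $K[w]$ for the norm $\|Q\|=\sup_{n\geq0}|Q|_n$.
\end{defn}

This supremum is finite, since $|w|_n\leq|a_1|$. We regard $E$ as a closed subalgebra of the algebra of bounded families $v=(v_n)_{n\geq0}$ with $v_n\in T_n$.

The identification $K[w]=K((x))/xK[[x]]$ makes $K[w]$ a $K[[x]]$-module. We write this action as $h*Q$, so $h*Q$ is the polynomial part of $hQ$. For $f\in xK[[x]]$, let $\langle Q,f\rangle$ be the coefficient of $x$ in $Qf$. This pairing identifies $xK[[x]]$ with the algebraic dual of $K[w]$, and $\langle h*Q,f\rangle=\langle Q,hf\rangle$. As $\langle Q,y_n^j\rangle$ is the coefficient of $(w-a_n)^{j-1}$ in $Q$, we have
\begin{equation}\label{dualnorm}
\|Q\|=\sup_{f\in\fa}|\langle Q,f\rangle|.
\end{equation}
Therefore $R$ acts on $E$ by operators of norm at most $1$, and $E$ is an $\cH$-module.

\begin{lem}\label{limits}
Suppose that $f_N\in A$ satisfy $\|f_N\|\leq C$ and converge to $f$ in $K[[x]]$. Then $f\in\cH$, it acts on $E$ with norm at most $C$, and $f_N*v\to f*v$ for all $v\in E$.
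\end{lem}
\begin{proof}
By \eqref{normA}, the $f_N$ lie in a fixed scalar multiple of $R$ and act with norm at most $C$. The convergence is clear for $v\in K[w]$, and follows in general by density.
\end{proof}

Let $\pp_n$ denote the principal part at $a_n$, i.e. the projection of $T_n[y_n]=T_n\oplus y_nK[y_n]$ onto the second summand. Let $\one_n$ be the family with $n$th component $1$ and all other components $0$.

\begin{lem}\label{idempotents}
Let $n\geq1$. Then $T_n\one_n\subseteq E$, and for $f\in A$ and $u\in T_n$,
\begin{equation}\label{action}
f*(u\one_n)=fu\one_n-\pp_n(fu).
\end{equation}
Here the right-hand side has $n$th component $fu-\pp_n(fu)$, and all other components equal to $-\pp_n(fu)$.
\end{lem}
\begin{proof}
Consider $Q=(w/a_n)\prod_{1\leq m<n}(1-w/a_m)^{l_m}$ with $l_m\geq0$. We have $|Q-1|_n<1$, and $|Q|_i\leq|a_{n+1}/a_n|<1$ if $i=0$ or $i>n$. If $1\leq i<n$, then $|1-w/a_i|_i<1$ and $|1-w/a_m|_i=1$ for $1\leq m<i$. Choosing $l_{n-1},\dots,l_1$ successively, we can thus arrange $|Q|_i<1$ for these $i$ as well. Then $Q^{p^l}\to\one_n$ as $l\to\infty$, which gives the first claim.

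For $v\in K[w]$, partial fractions give $(f*v)_m=fv_m-\sum_i\pp_i(fv_i)$, the sum being over the finitely many poles of $f$. Both sides are continuous in $v$ for $|\cdot|_m$, so this formula holds for all $v\in E$. Now take $v=u\one_n$.
\end{proof}

We will build the singular function from the units $\beta_i=1-a_ix=(w-a_i)/w$ of $A$, where $i\geq1$. They satisfy
\begin{equation}\label{beta}
\log|\beta_i|_n=\begin{cases}
t_i&\text{if $n=0$,}\\
0&\text{if $1\leq n<i$,}\\
-t_n&\text{if $n=i$,}\\
t_i-t_n&\text{if $n>i$.}
\end{cases}
\end{equation}
If $z$ is an element of a Banach algebra with $|z|\leq\kappa$, where $|p|\leq\kappa<1$, then
\begin{equation}\label{ppower}
|(1-z)^{k}-1|\leq\kappa^{i+1}\qquad\text{for all }k\in p^i\mathbb{Z}.
\end{equation}
Hence any product $\prod_i\beta_i^{k_i}$ with $k_i\in p^i\mathbb{Z}_{\geq0}$ converges uniformly on every disc $|x|\leq r<1$, and in particular in $K[[x]]$. It also converges in $T_n$ for each $n\geq1$, since $|a_ix|_n\leq|a_{n+1}/a_n|$ for $i>n$.

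Given real numbers $\mu=(\mu_i)_{i\geq1}$ with $0\leq\mu_i\leq2^i$, let $k_i(\mu)$ be the largest multiple of $p^i$ with $k_i(\mu)t_i\leq\mu_i$, and set
\begin{equation*}
P_{\mu,N}=\prod_{i=1}^N\beta_i^{k_i(\mu)},\qquad P_\mu=\lim_{N}P_{\mu,N}.
\end{equation*}

\begin{lem}\label{estimate}
Up to an error of absolute value at most $2$, the number $\log|P_{\mu,N}|_n$ equals
\begin{equation*}
\sum_{i<n}\mu_i-\mu_n\quad\text{if $1\leq n\leq N$,}\qquad\text{and}\qquad\sum_{i\leq N}\mu_i\quad\text{if $n=0$ or $n>N$.}
\end{equation*}
\end{lem}
\begin{proof}
Apply \eqref{beta}. Replacing each $k_i(\mu)t_i$ by $\mu_i$ causes a total error of at most $\sum p^it_i\leq1$. The only other error occurs for $n\geq2$, and is at most $t_n\sum_{i<n}k_i(\mu)\leq2^nt_n/t_{n-1}\leq1$.
\end{proof}

For $\mu_i=2^i$, we write $k_i=k_i(\mu)$ and
\begin{equation*}
U_N=P_{\mu,N},\qquad U=P_\mu,\qquad g_N=U_N^{-1},\qquad g=U^{-1}.
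\end{equation*}
Lemma \ref{estimate} gives $e^{-4}\leq|U_N|_n\leq1$ for $1\leq n\leq N$, and $|U_N|_n\geq1$ for all other $n$. Thus $\|g_N\|\leq e^4$ and $g\in\cH$. The function $g$ plays the role of a singular inner function: it has no zeros and has absolute value comparable to $1$ at the rim of every hole, but its inverse is unbounded. We set
\begin{equation*}
V=\{v\in E: g*v=0\}.
\end{equation*}

\begin{prop}\label{kernel}
The closed subspace $V\subseteq E$ has the following properties.
\begin{enumerate}[(i)]
\item Non-vanishing: $V\neq0$.
\item Slow decay: For all $v\in V$ and all $k,l\geq1$,
\begin{equation*}
\|v\|\leq\exp(4+2^l+2kt_l)\,\|x^k*v\|.
\end{equation*}
\end{enumerate}
\end{prop}
\begin{proof}
(i) Let $\Theta_N=P_{\mu',N}$ with $\mu'_i=2^i-1$. For $1\leq n\leq N$, the positive number $|x\Theta_N|_n$ is independent of $N$, and is at most $e^{2-n}$ by Lemma \ref{estimate}. As $x\Theta_N$ converges in each $T_n$ with $n\geq1$, the vectors
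\begin{equation*}
v^{(N)}=\sum_{n=1}^Nx\Theta_N\one_n
\end{equation*}
converge to some $v\neq0$ in $E$.

We have $k_i(\mu')<k_i$ for all $i$. The rational function $h_N=x\Theta_Ng_N$ is therefore regular at $w=0$, vanishes at $w=\infty$, and has poles only at $a_1,\dots,a_N$. Hence $h_N=\sum_{n=1}^N\pp_n(h_N)$. By \eqref{action}, the $n$th component of $g_N*v^{(N)}$ is $0$ if $1\leq n\leq N$, and is $-h_N$ otherwise. In the second case, Lemma \ref{estimate} gives $|h_N|_n\leq e^{4-N}$. It follows that
\begin{equation*}
\|g_N*v\|\leq\max\{e^4\|v-v^{(N)}\|,\ e^{4-N}\}\to0,
\end{equation*}
and $g*v=0$ by Lemma \ref{limits}.

(ii) Write $U_N=\sum c_jx^j$. Its Gauss norm of radius $e^{-t_l}$ in the variable $x$ is at most $\exp(\sum_{i<l}k_it_i)\leq\exp(2^l)$, so $|c_j|\leq\exp(2^l+jt_l)$. Decompose $U_N=U_N'+x^kU_N''$ with $U'_N,U''_N\in K[x]$ and $\deg U_N'<k$, and consider
\begin{equation*}
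\rho_N=g_NU_N''=x^{-k}(1-g_NU_N')\in A.
\end{equation*}
If $1\leq n\leq l$, then $|x|_n\leq e^{-t_l}$, and the first expression gives $|\rho_N|_n\leq\exp(4+2^l+kt_l)$. If $n=0$ or $n>l$, then $e^{-t_l}\leq|x|_n\leq1$, and the second expression gives $|\rho_N|_n\leq\exp(4+2^l+2kt_l)$.

By Lemma \ref{limits}, $\rho=\lim\rho_N$ lies in $\cH$ and acts with norm at most $\exp(4+2^l+2kt_l)$. Moreover $\rho x^k=1-U'g$, where $U'=\lim U_N'\in K[x]$. Thus $v=\rho*(x^k*v)$ for all $v\in V$.
\end{proof}

\section{Admissibility}

Fix $q\in1+p^2\Zp$. We now let $\Gamma_q$ act on $E$, in such a way that $\alpha-1$ acts as $x$.

Let $\sigma$ be the continuous $K$-algebra automorphism of $K[[x]]$ with $\sigma(x)=(1+x)^q-1$. For $n\geq1$, let $\fa_n\subseteq\fa$ be the closed $\cO$-span of the $x^j$ and $y_n^j$, $j\geq1$. By \eqref{products}, it is an ideal in the closed subring $R_n=\cO+\fa_n$. As $R_n$ is bounded and $|a_n|>1$, the geometric series shows that $1+a_n^{-1}R_n$ is a group.

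\begin{lem}\label{sigma}
We have $\sigma(x)/x\in\Zp[[x]]^\times$, and $\sigma(y_n)/y_n\in1+a_n^{-1}R_n$ for $n\geq1$. In particular, $\sigma$ preserves $\fa$ and each $\fa_n$, and $\sigma(g)/g\in R$.
\end{lem}
\begin{proof}
Since $q\equiv1\bmod p^2$, we have $\sigma(x)\equiv x\bmod(p,x^{p^2})$. Hence $x/\sigma(x)=1+pu_1+x^2u_2$ with $u_1,u_2\in\Zp[[x]]$. Using $wy_n=1+a_ny_n$ and $xy_n=(y_n-x)/a_n$, we obtain
\begin{equation*}
\frac{y_n}{\sigma(y_n)}=1+wy_n(pu_1+x^2u_2)=1+a_n^{-1}\bigl(u_1(pa_n+pa_n^2y_n)+u_2(y_n-x)\bigr).
\end{equation*}
This lies in $1+a_n^{-1}R_n$, because $|pa_n^2|\leq1$. As $\beta_n=x/y_n$, it follows that $\sigma(\beta_n)/\beta_n\in R^\times$. So $\sigma(g_N)/g_N\in R$ for all $N$, and we pass to the limit.
\end{proof}

Put
\begin{equation*}
y=\sum_{n\geq1}y_n^{p^n}\in\fa,
\end{equation*}
and define continuous operators on $xK[[x]]$ by
\begin{equation*}
\alpha'(f)=(1+x)f,\qquad\theta'(f)=(1+y)\sigma(f).
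\end{equation*}
They preserve the $x$-adic filtration, so they are the transposes of operators $\alpha,\theta$ on $K[w]$ which do not increase the degree. They also preserve $\fa$, so $\alpha$ and $\theta$ have norm at most $1$ by \eqref{dualnorm}.

On the polynomials of degree at most $d$, the eigenvalues of $\alpha$ and $\theta$ are powers of $q$, so $\alpha-1$ and $\theta-1$ are topologically nilpotent there. The binomial series thus define operators $\alpha^s$ and $\theta^t$ of norm at most $1$, depending continuously on $s,t\in\Zp$. Transposing the relation $\theta'\alpha'=(1+x)^q\theta'$ gives $\alpha\theta=\theta\alpha^q$. By density, we obtain a continuous action of $\Gamma_q$ on $E$ by isometries.

\begin{lem}\label{stable}
The subspace $V\subseteq E$ is stable under $\Gamma_q$.
\end{lem}
\begin{proof}
As $V$ is closed, it is enough to consider $\alpha$ and $\theta$. The operator $\alpha$ commutes with $g$. Transposing $\theta'(gf)=\sigma(g)\theta'(f)$ gives $g*(\theta v)=\theta(\sigma(g)*v)$, and this vanishes for $v\in V$ because $\sigma(g)\in Rg$.
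\end{proof}

We will embed $E$ into $C(\Gamma_q,K)$ by means of a single functional. Let
\begin{equation*}
B=\prod_{i\geq1}\beta_i^{p^i},\qquad b=x/B.
\end{equation*}
Since $\prod|a_i|^{p^i}\leq e<|p|^{-2}$, we have
\begin{equation}\label{Bbound}
p^2B/\beta_n^j\in\cO[[x]]\qquad(n\geq1,\ 0\leq j\leq p^n).
\end{equation}
By \eqref{beta}, the inverses of the partial products of $B$ have norm at most $\exp(\sup p^nt_n)\leq e$ in $A$. Hence $p^2/B\in R$ and $p^2b\in\fa$.

\begin{lem}\label{cyclic}
Let $M\subseteq xK[[x]]$ be a closed $\cO$-submodule which contains $p^{-2}b$ and is stable under $\alpha'$ and $\theta'$. Then $\fa\subseteq M$.
\end{lem}
\begin{proof}
Being closed and $\alpha'$-stable, $M$ is an $\cO[[x]]$-module. By \eqref{Bbound}, it follows that
\begin{equation}\label{bottom}
x^j\in M\quad(j\geq1),\qquad y_m^j=x^j/\beta_m^j\in M\quad(m\geq1,\ 1\leq j\leq p^m).
\end{equation}
Fix $n\geq1$, and let $M_n$ be the closure of $M+a_n^{-1}\fa_n$. By \eqref{products} and \eqref{bottom}, $y\fa_n$ lies in the closure of $M+\fa_n$. Therefore
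\begin{equation*}
(1+y)a_n^{-1}\fa_n\subseteq M_n.
\end{equation*}
As $\sigma(\fa_n)\subseteq\fa_n$, this shows in particular that $M_n$ is $\theta'$-stable.

Let $j\geq1$ and suppose that $y_n^i\in M_n$ for $1\leq i\leq j$. By Lemma \ref{sigma},
\begin{equation*}
\theta'(y_n^j)-y_n^j\in yy_n^j+(1+y)a_n^{-1}\fa_n,
\end{equation*}
so $yy_n^j\in M_n$. For $m\neq n$, the term $y_m^{p^m}y_n^j$ of this series lies in $M_n$ by \eqref{products}, \eqref{bottom} and our assumption. Hence the remaining term $y_n^{j+p^n}$ lies in $M_n$ too. Starting from \eqref{bottom}, induction now gives $y_n^j\in M_n$ for all $j\geq1$, i.e. $\fa_n\subseteq M_n$.

Iterating this inclusion, $\fa_n$ lies in the closure of $M+a_n^{-k}\fa_n$ for every $k$. Since $\fa_n$ is bounded and $M$ is closed, we get $\fa_n\subseteq M$. This holds for all $n$, so $\fa\subseteq M$.
\end{proof}

As $p^2b\in\fa$, the functional $Q\mapsto\langle Q,b\rangle$ extends to a functional $\lambda$ on $E$ of norm at most $p^2$.

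\begin{prop}\label{adm}
Admissibility: The map
\begin{equation*}
\iota:E\to C(\Gamma_q,K),\qquad\iota(v)(\gamma)=\lambda(\gamma^{-1}v)
\end{equation*}
is equivariant and satisfies $p^{-2}\|v\|\leq\|\iota(v)\|\leq p^2\|v\|$. In particular, it is a closed embedding.
\end{prop}
\begin{proof}
Only the lower bound needs proof, and we may assume that $v=Q$ is a polynomial. Lemma \ref{cyclic} applies to
\begin{equation*}
M=\{f\in xK[[x]]:\ |\langle\gamma Q,f\rangle|\leq p^2\|\iota(Q)\|\text{ for all }\gamma\in\Gamma_q\}.
\end{equation*}
So $\fa\subseteq M$, and \eqref{dualnorm} gives $\|Q\|\leq p^2\|\iota(Q)\|$.
\end{proof}

\begin{thm}[Failure of density in dimension two]\label{dimtwo}
The space $\iota(V)$ is a non-zero closed subrepresentation of $C(\Gamma_q,K)$ without non-zero locally analytic vectors.
\end{thm}
\begin{proof}
It is a non-zero closed subrepresentation by Proposition \ref{kernel}.(i), Lemma \ref{stable} and Proposition \ref{adm}. Let $v\in V^{\la}$. Applying (B) to the subgroup generated by $\alpha$, we find $r<1$ with $\|x^k*v\|=O(r^k)$. Choose $l$ such that $e^{2t_l}r<1$. Letting $k\to\infty$ in Proposition \ref{kernel}.(ii) gives $v=0$.
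\end{proof}

Theorem \ref{IntroThm}.(ii) now follows from Lemma \ref{subgroup} and Lemma \ref{induction}, the latter with $N$ trivial.

\section{Examples}

We first take a closer look at the abelian case, where $V$ can be cut out by two convolution equations. We then pass to reductive groups.

\subsection{The group $\Zp^2$}

Let $q=1$ and $\cC=C(\Zp^2,K)$. Write $\Lambda=\Lambda_2$, with variables $X=\alpha-1$ and $Y=\theta-1$. These act on $E$ as $x$ and $y$, so $\Lambda$ acts through the homomorphism
\begin{equation*}
\pi:\Lambda\to\cH,\qquad\Phi\mapsto\Phi(x,y).
\end{equation*}
By \eqref{Bbound}, the power series $B$ and $By$ have bounded coefficients. We can thus define
\begin{equation*}
\Phi_1=B(X)Y-(By)(X)\in\Lambda.
\end{equation*}

\begin{lem}\label{curve}
The map $\pi$ is surjective with kernel $\Phi_1\Lambda$, and $\iota(E)$ is the kernel of $\Phi_1$ on $\cC$.
\end{lem}
\begin{proof}
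The functional on $\cC$ given by $\Phi\in\Lambda$ sends $\iota(Q)$ to $\langle Q,\pi(\Phi)b\rangle$. Hence the annihilator of $\iota(E)$ is $\ker\pi$. For $h\in\cH$, the functional $\iota(v)\mapsto\lambda(h*v)$ extends to $\cC$ by Proposition \ref{adm} and (C). If $\Phi$ is such an extension, then $\pi(\Phi)b=hb$. So $\pi$ is surjective.

Clearly $\pi(\Phi_1)=0$. On the open unit disc, the zeros of $B$ are the points $a_n^{-1}$, with multiplicity $p^n$, and $y$ is meromorphic with poles of exactly the same orders. So $B$ and $By$ have no common zero. The zero locus of $\Phi_1$ in the open bidisc is therefore the graph of $y$ over $Z=\{|x|<1,\ |y|<1\}$. It is smooth, as $\partial\Phi_1/\partial Y=B(X)$ does not vanish on it.

The discs $|y_n|\geq1$ are disjoint, and at a given point of the open unit disc we have $|y_n|=|x|$ for large $n$. Hence $Z$ is the union of the sets
\begin{equation*}
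Z_r=\{|y_n|\leq r\text{ for all }n\geq0\},\qquad r\in|K^\times|,\ r<1.
\end{equation*}
Each $Z_r$ is the complement of finitely many open discs in $\mathbb{P}^1$, and thus a connected affinoid (see \cite[chapter 2]{FvdP}). It contains the point $x=0$, and the series $y$ converges uniformly on it.

If $\pi(\Phi)=0$, the identity theorem shows that $\Phi(x,y)$ vanishes on each $Z_r$. So $\Phi$ vanishes on the zero locus of $\Phi_1$, which is reduced, and $\Phi/\Phi_1$ is analytic on the open bidisc. It is bounded by multiplicativity of the Gauss norms. Thus $\ker\pi=\Phi_1\Lambda$, and the last claim follows from (C).
\end{proof}

Choose $\Phi_2\in\Lambda$ with $\pi(\Phi_2)=g$. Then $\iota(V)$ is the common kernel of $\Phi_1$ and $\Phi_2$ on $\cC$. Note that $\Phi_2(x,y)U(x)=1$ on $Z$, so that $\Phi_1$ and $\Phi_2$ have no common zero in the open bidisc.

\begin{lem}\label{onto}
The operators $\Phi_1:\cC\to\cC$ and $g:E\to E$ are surjective.
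\end{lem}
\begin{proof}
Let $L$ be the image of the closed unit ball of $\cC$ under $\Phi_1$, and suppose that $f$ is not in the closure of $L$. Then $f\notin L'$, where $L'$ is the sum of $L$ and a small ball. The gauge of $L'$ is an equivalent norm on $\cC$, so (C) gives a functional $\Psi\in\Lambda$ which takes the value $1$ at $f$ and is bounded by $2$ on $L'$. Then $\|\Psi\|\|\Phi_1\|=\|\Psi\Phi_1\|\leq2$, whence $\|f\|\geq\|\Phi_1\|/2$. So the closure of $L$ contains a ball, and $\Phi_1$ is surjective by successive approximation.

We turn to $g$. Let $m\geq1$, and let $h\in T_m[y_m]$ have a pole of order at most $k_m$. Then $U_Nh$ converges in $T_m$ to an element $Uh$ with $|Uh|_m\leq|h|_m$. Applying \eqref{action} to $g_N$ and $U_Nh$ and passing to the limit, we obtain
\begin{equation}\label{solve}
g*(Uh\one_m)=h\one_m-\pp_m(h).
\end{equation}

Let $0\neq Q\in K[w]$. Choose $n\geq3$ with $|a_n|^{\deg Q}\leq2$, and put $z=-wy_n=-1-a_ny_n$. Then $|z|_m\leq e^{t_n}$ for all $m$, and $|z|_m\leq e^{-t_n/2}$ if $m=0$ or $m>n$. Substituting $w=a_nz/(1+z)$ gives an expansion $Q=\sum c_jz^j$ with $|c_j|\leq2\|Q\|$, valid in $T_m$ for $m=0$ and $m>n$. Let $k=\lceil3/t_n\rceil$, so that $kt_n\leq4$ and $k\leq k_n$. Set
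\begin{equation*}
f=\sum_{j<k}c_jz^j+cz^k,
\end{equation*}
with $c$ chosen such that $f$ vanishes at $z=-1$. Then $|c|\leq2\|Q\|$ and $f\in y_nK[y_n]$. We have $|f|_m\leq2e^4\|Q\|$ for all $m$, and $|Q-f|_m\leq2e^{-3/2}\|Q\|\leq\|Q\|/2$ if $m=0$ or $m>n$.

Now let $u=\sum_{m=1}^nU(Q-f)\one_m$. By \eqref{solve}, the $m$th component of $g*u$ is $Q$ for $1\leq m\leq n$, and $f$ otherwise. Thus $\|u\|\leq2e^4\|Q\|$ and $\|Q-g*u\|\leq\|Q\|/2$. As $K[w]$ is dense in $E$, successive approximation finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{IntroThm2}]
For each $l\geq1$, choose $m_l\geq1$ such that
\begin{equation*}
\max\{\delta_{m_l},p^{-m_l}\}\leq\exp(-2^l-l).
\end{equation*}
Choose the $a_l$ so that, in addition to \eqref{tn}, we have $m_lp^{m_l}t_l\leq1$. We identify $V$ with $\iota(V)$.

(i) By Lemmas \ref{curve} and \ref{onto}, $\Phi_1$ is surjective on $\cC$, and $\Phi_2$ is surjective on $\ker\Phi_1$ with kernel $V$. This is the exactness of the Koszul complex. The dual sequence is exact by the open mapping theorem and (C).

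(ii) Suppose that $\|\alpha^{p^m}v-v\|=O(\delta_m)$. In $\mathbb{Z}[\alpha]$, the element $(\alpha-1)^{mp^m}$ lies in the ideal generated by $\alpha^{p^m}-1$ and $p^m$. Hence $\|x^{mp^m}*v\|\leq C\max\{\delta_m,p^{-m}\}$ for some constant $C$. Proposition \ref{kernel}.(ii) with $k=m_lp^{m_l}$ gives $\|v\|\leq Ce^{6-l}$ for all $l$, so $v=0$.

(iii) For $m\geq1$, let $\mu_i=2^i/m$ and $h_m=P_\mu^{-1}$. Lemma \ref{estimate} shows that
\begin{equation*}
\|P_{\mu,N}^{-1}\|\leq e^4,\qquad\|P_{\mu,N}^{-m}U_N\|\leq e^{2m+2}.
\end{equation*}
By Lemma \ref{limits}, $h_m\in\cH$ acts with norm at most $e^4$, and $h_m^m\in g\cH$. In particular, $h_m$ is nilpotent on $V$. On the other hand, for fixed $i$ the exponent $k_i(\mu)$ vanishes once $m$ is large. So $h_m\to1$ in $K[[x]]$ by \eqref{ppower}, and the uniform bound gives $h_m*v\to v$ for all $v\in E$.

Let $W$ be a quotient of two closed subrepresentations of $V$. As $\pi$ is surjective, $h_m$ induces a continuous equivariant endomorphism of $W$, which is nilpotent. If $W$ is topologically irreducible, this endomorphism is zero, as its kernel is a non-zero closed subrepresentation. Letting $m\to\infty$ gives $W=0$, a contradiction.
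\end{proof}

\subsection{Reductive groups}

Let $G$ be as in Theorem \ref{IntroThm}.(iii). We denote algebraic subgroups by their groups of $F$-points.

\begin{proof}[Proof of Theorem \ref{IntroThm}.(iii)]
Let $S$ be a maximal split torus, $M$ its centralizer, and $P=MN_P$ a minimal parabolic subgroup. Then $G/P$ and $M/S$ are compact. Evaluating the cocharacters of $S$ at a uniformizer of $F$ gives a discrete, torsion-free, cocompact subgroup $L\subseteq S$, which is central in $M$. Thus $N=LN_P$ is a closed normal subgroup of $P$, and $G/N$ is compact.

A maximal torus of $M$ is a commutative $p$-adic Lie group of dimension $d\,[F:\Qp]\geq2$, so it contains a closed subgroup $\Gamma\cong\Zp^2$. The intersection $\Gamma\cap N=\Gamma\cap L$ is finite and torsion-free, hence trivial. The result follows from Theorem \ref{dimtwo} and Lemma \ref{induction}, applied to $H=N\rtimes\Gamma$.
\end{proof}

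This covers $\mathrm{GL}_n(F)$ for all $n\geq2$ and all $F$, as well as $\mathrm{SL}_n(F)$ and $\mathrm{PGL}_n(F)$ for $n\geq2$ and $(n,F)\neq(2,\Qp)$. As locally $F$-analytic vectors are in particular locally $\Qp$-analytic, these representations have no non-zero locally $F$-analytic vectors either.

\end{document}
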